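\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\cb{{\mathcal B}}
\def\ce{{\mathcal E}}
\def\cf{{\mathcal F}}
\def\ch{{\mathcal H}}
\def\cm{{\mathcal M}}
\def\br{{\mathbb R}}
\def\bz{{\mathbb Z}}
\def\bv{{\mathbb V}}
\def\sg{\sigma}
\def\om{\omega}
\def\eps{\varepsilon}
\def\up{{\mathsf U}}
\def\dn{{\mathsf D}}
\def\hardy{{\mathfrak h}^1}
\def\forms{\Omega^1(K)}
\def\wt{\widetilde}
\DeclareMathOperator{\osc}{Osc}

\begin{document}

\title[Periods of smooth 1-forms on the gasket]{Periods and integrals of smooth 1-forms on the Sierpinski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

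\begin{abstract}
We give the sharp form of the de Rham theorems of Cipriani, Guido, Isola and Sauvageot for smooth 1-forms on the Sierpinski gasket. We prove that: i) a sequence is the sequence of periods of a smooth form if and only if, after rescaling, it lies in a Hardy space built on the Kusuoka measure; ii) every smooth form can be written as $du+f\,dg$, and the exact term cannot be dropped; iii) all smooth forms can be integrated along a continuous path if and only if the path satisfies a Carleson condition. We then identify the common domain of the potentials of smooth forms and the dual of their cohomology.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Purpose of the work}
Let $\cf$ be the algebra of finite energy functions on the Sierpinski gasket $K$. A \emph{smooth 1-form} is a finite sum $\om=\sum_jf_j\,dg_j$, with $f_j,g_j\in\cf$, in the first order calculus of \cite{CS}. Cipriani, Guido, Isola and Sauvageot \cite{CGIS} integrated such forms along the edges of $K$, and proved that $\om$ is determined, up to an exact form, by its periods
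\[
c_\sg=\int_{\ell_\sg}\om
\]
around the lacunas $\ell_\sg$. This paper answers two questions which arise from their work. Which sequences are the periods of a smooth form? Along which continuous paths can all smooth forms be integrated?

A partial answer to each is found in \cite{CGIS}. The periods of a smooth form satisfy
\begin{equation}\label{N}
N(c):=\sup_n\,(5/3)^n\sum_{|\sg|=n}|c_\sg|<\infty .
\end{equation}
Every such sequence comes from a form in a Banach space $\ch_N$, but that form is not asserted to be smooth. Forms in $\ch_N$ can be integrated along paths of \emph{finite effective length}, a condition dual to \eqref{N}. Hodge decompositions have been obtained on more general spaces in \cite{IRT,HT} and, through graph approximations, in \cite{ACSY,NZ}. Locally exact forms on $K$ are studied in \cite{HKMRS}, and line integrals of $C^1$ forms in finite energy coordinates in \cite{Ke}. To our knowledge, the conditions of \cite{CGIS} have remained the best available for the two questions above.

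\medskip

The classical model is the planar Jacobian, since $\int_{\partial D}f\,dg=\int_D\det\nabla(f,g)$. Coifman, Lions, Meyer and Semmes \cite{CLMS} showed that the Jacobian of a finite energy map belongs to the Hardy space, and that every element of that space is an infinite sum of Jacobians. They asked whether one Jacobian is enough. A recent preprint of Suragan \cite{Su} answers this in the negative. We shall see that the analogous question on the gasket has a positive answer.

Two difficulties have to be overcome. The first is that the gradient of a function on a cell has two components, and Doob's inequality controls only one of them. We control the other through the decay of determinants of the harmonic extension matrices, a mechanism which goes back to Kusuoka \cite{Ku}. The second is that the periods of $g\,df$ are not linear in the pair $(f,g)$. For a harmonic $f$ we solve for $g$ by using the derivatives of functions of $f$. This is efficient only on cells where $f$ has enough energy. On the remaining cells we discard the pair and build it again, and we show that the total cost is finite.

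\subsection{Main results}
Let $\nu$ be the Kusuoka measure and $C_\sg$ the cell whose central lacuna is $\ell_\sg$. We prove (Theorem \ref{deRham}) that $(c_\sg)$ is the sequence of periods of a smooth form \emph{if and only if}
\begin{equation}\label{cond}
\int_K\Bigg(\sum_{\sg:\,x\in C_\sg}\bigg(\frac{(5/3)^{|\sg|}c_\sg}{\nu(C_\sg)}\bigg)^2\Bigg)^{1/2}d\nu(x)<\infty .
\end{equation}
This condition is strictly stronger than \eqref{N}. When it holds, the periods are those of a single form $f\,dg$, with $\ce[f]^{1/2}\ce[g]^{1/2}$ comparable to the integral in \eqref{cond}. Hence every smooth form, and even every absolutely convergent series $\sum_j f_j\,dg_j$, has the Clebsch representation
\[
\om=du+f\,dg,\qquad u,f,g\in\cf
\]
(Theorem \ref{main}). No shorter representation exists in general, because a non-zero harmonic form is never equal to $f\,dg$.

The second group of results concerns paths. Let $dz_\tau$ be the basic harmonic form attached to $\ell_\tau$. We prove (Theorem \ref{paths}) that all smooth forms can be integrated along a continuous path $\gamma$ \emph{if and only if}
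\begin{equation}\label{carl}
\sup_\sg\frac1{\nu(C_\sg)}\sum_{C_\tau\subseteq C_\sg}\nu(C_\tau)\,(3/5)^{2|\tau|}\Big|\int_\gamma dz_\tau\Big|^2<\infty .
\end{equation}
This is so whether the integral is defined through the Hodge expansion of the form or through polygonal approximation of the path. The paths satisfying \eqref{carl} form a strictly larger class than those of finite effective length. The same condition describes the common domain of the potentials of smooth forms on the abelian covering of \cite{CGIS}, and the dual of the Banach space of smooth forms modulo exact ones (Theorem \ref{duality}).

We do not compute optimal constants, and we do not claim that $f$ and $g$ can be chosen continuously in $\om$.

\section{The periods of smooth 1-forms}

\subsection{Preliminary notions}
Functions are real valued. We write $X\lesssim Y$ if $X\le cY$ for an absolute constant $c$, and $X\asymp Y$ if also $Y\lesssim X$.

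Let $V_0=\{p_0,p_1,p_2\}$ be the corners of $K$ and $w_i(x)=(x+p_i)/2$. Let $\Sigma$ be the set of finite words in $\{0,1,2\}$, where $\sg\le\tau$ means that $\sg$ is a prefix of $\tau$. For $\sg=\sg_1\cdots\sg_n$ put
\[
w_\sg=w_{\sg_1}\circ\dots\circ w_{\sg_n},\qquad C_\sg=w_\sg(K),\qquad \partial C_\sg=w_\sg(V_0),\qquad r_\sg=(3/5)^n .
\]
We call $C_\sg$ an $n$-cell. The vertices and the sides of the $n$-cells form the sets $V_n$ and $E_n$. The lacuna $\ell_\sg$ is the triangle, oriented clockwise, whose vertices are the three junction points of the cells $C_{\sg i}$. A path is \emph{elementary} if it runs through finitely many edges of $\bigcup_nE_n$; we allow pauses, and constant paths at vertices.

The energy is the increasing limit $\ce[f]=\lim_n(5/3)^n\sum_{e\in E_n}(f(e_+)-f(e_-))^2$, and $\cf$ consists of the continuous functions of finite energy. Let $\cf_\sg$ be the space of those $f\in\cf$ which vanish outside $C_\sg\setminus\partial C_\sg$. We use the following standard facts \cite{Ki,St,FOT}. The energy measures $\mu(f,g)$ and $\mu_f=\mu(f,f)$ have no atoms, satisfy the Leibniz and chain rules, and scale as $\mu_f(w_\sg X)=r_\sg^{-1}\mu_{f\circ w_\sg}(X)$. Moreover
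\begin{equation}\label{morrey}
\osc_{\partial C_\sg}(f)^2\le r_\sg\mu_f(C_\sg),\qquad \osc_{C_\sg}(f)^2\lesssim r_\sg\mu_f(C_\sg).
\end{equation}
Finite energy functions on finitely many cells which cover $K$ glue to an element of $\cf$ if they agree on overlaps.

A harmonic function takes the value $(2h(p_i)+2h(p_j)+h(p_k))/5$ at the midpoint of $p_ip_j$. Let $\bv$ be the Euclidean plane of harmonic functions modulo constants, with norm $|h|=\ce[h]^{1/2}$. The operators $M_ih=\sqrt{5/3}\,h\circ w_i$ on $\bv$ are symmetric, with eigenvalues $\sqrt{3/5}$ and $\sqrt{1/15}$. In particular $\det M_i=1/5$. If $h$ is harmonic and non-constant on $C_\sg$, meaning that $h\circ w_\sg$ is, then
\begin{equation}\label{harm}
\osc_{C_\sg}(h)^2\le r_\sg\mu_h(C_\sg)\le2\osc_{C_\sg}(h)^2,\qquad \frac1{15}\le\frac{\mu_h(C_{\sg i})}{\mu_h(C_\sg)}\le\frac35 .
\end{equation}
The \emph{Kusuoka measure} is $\nu=\mu_{h_1}+\mu_{h_2}$, where $h_1,h_2$ is an orthonormal basis of $\bv$. We write $\nu_\sg=\nu(C_\sg)$. By \eqref{harm}, $1/15\le\nu_{\sg i}/\nu_\sg\le3/5$.

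The Hilbert space $\ch$ of 1-forms is spanned by the forms $f\,dg$, with scalar product $Q(f\,dg,f'dg')=\int ff'\,d\mu(g,g')$. Their finite sums make up the space $\forms$ of smooth forms. We have $d(fg)=f\,dg+g\,df$ and $d\phi(f)=\phi'(f)\,df$ for $\phi\in C^1$. Forms can be restricted to cells, and are determined by their restrictions to finitely many cells covering $K$. A form is \emph{harmonic} if it is orthogonal to $d\cf$. We write $\om\equiv\om'$ if $\om-\om'\in d\cf$.

We need three facts from \cite{CGIS}; the numbers refer to the arXiv version.

\smallskip\noindent
(F1) (Theorems 2.5 and 2.24.) Along an elementary path $\gamma$, the sums $\sum f(e_+)(g(e_+)-g(e_-))$ over the edges $e\in E_n$ traversed by $\gamma$ converge as $n\to\infty$. The limit defines a linear functional $\int_\gamma$ on $\forms$.

\smallskip\noindent
(F2) (Propositions 2.10 and 2.12, Theorem 2.27.) A form is \emph{$n$-exact} if it has a finite energy potential on each $n$-cell. Such a form is smooth, and it is integrated along any continuous path by adding increments of its potentials. For each $\sg$ there is a harmonic form $dz_\sg$ which vanishes outside $C_\sg$, has period $1$ around $\ell_\sg$, and has on $C_{\sg i}$ a harmonic potential $z^i_\sg$ with boundary values $-\frac16,0,\frac16$. Its integral along a side of $C_\sg$ is $\pm\frac13$. Every $\om\in\ch$ has a unique orthogonal expansion
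\[
\om=du+\sum_\sg k_\sg\,dz_\sg,\qquad u\in\cf\ \text{(unique up to a constant)},
\]
and $\om$ is $n$-exact if and only if $k_\sg=0$ for $|\sg|\ge n$.

\smallskip\noindent
(F3) (Lemmas 2.15 and 2.30, Theorem 2.31.) Let $\ch_N=\{\om:N(k)<\infty\}$, and let $\lambda(\gamma)=\sum_n(3/5)^n\max_{|\sg|=n}|\int_\gamma dz_\sg|$ be the effective length. For $\om\in\ch_N$ and $\lambda(\gamma)<\infty$ one sets
\begin{equation}\label{integral}
\int_\gamma\om=u(\gamma(1))-u(\gamma(0))+\sum_\sg k_\sg\int_\gamma dz_\sg .
\end{equation}
Smooth forms and elementary paths satisfy these conditions, and for them \eqref{integral} agrees with (F1). Every $c$ with $N(c)<\infty$ is the sequence of periods of a harmonic form in $\ch_N$. Periods and coefficients of forms in $\ch_N$ are related by
\begin{equation}\label{AB}
c_\tau=\sum_{\sg\ge\tau}B_{\sg\tau}k_\sg,\qquad k_\tau=\sum_{\sg\ge\tau}A_{\sg\tau}c_\sg,
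\end{equation}
where $B_{\sg\tau}=\int_{\ell_\tau}dz_\sg$ vanishes unless $\tau\le\sg$, and $|A_{\sg\tau}|,|B_{\sg\tau}|\le1$.

\smallskip
Note that $dz_\tau$ is exact on $C_\sg$ unless $\tau\ge\sg$. We use the rescaled sequences $\hat c_\sg=c_\sg/r_\sg$ and $\hat k_\sg=k_\sg/r_\sg$.

\subsection{A Hardy space of sequences}
\begin{dfn}
For $a,b\in\br^\Sigma$ let $Sa(x)=\big(\sum_{\sg:\,x\in C_\sg}a_\sg^2/\nu_\sg^2\big)^{1/2}$, and
\[
\|a\|_1=\int_KSa\,d\nu,\qquad \|a\|_2^2=\int_K(Sa)^2d\nu=\sum_\sg\frac{a_\sg^2}{\nu_\sg},\qquad
\|b\|_*^2=\sup_\sg\frac1{\nu_\sg}\sum_{\tau\ge\sg}\nu_\tau b_\tau^2 .
\]
We denote by $\hardy$ the Banach lattice $\{a:\|a\|_1<\infty\}$.
\end{dfn}

Thus \eqref{cond} says that $\hat c\in\hardy$. Finitely supported sequences are dense in $\hardy$, by dominated convergence. It is immediate that
\begin{equation}\label{easy}
\sup_n\sum_{|\sg|=n}|a_\sg|\le\|a\|_1\le\sum_\sg|a_\sg|,\qquad \sup_\sg|b_\sg|\le\|b\|_*\le\sum_n\max_{|\sg|=n}|b_\sg| .
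\end{equation}
If $a$ is supported in $\{\tau\ge\sg\}$, then $\|a\|_1\le\nu_\sg^{1/2}\|a\|_2$.

The next two lemmas are versions of classical results on martingale Hardy spaces and sequence spaces \cite{Ga,FJ}, proved here by a sparse stopping argument in the manner of \cite{Le}. For $a\in\hardy$ and $0<\eps<1$, put
\begin{gather*}
m_\sg=\Big(\frac1{\nu_\sg}\int_{C_\sg}(Sa)^{1/2}d\nu\Big)^2,\qquad m^*(x)=\sup_{\sg:\,x\in C_\sg}m_\sg,\\
\cb_\eps(\sg)=\Big\{\tau\ge\sg:\sum_{\sg\le\rho\le\tau}a_\rho^2/\nu_\rho^2>\eps^{-4}m_\sg^2\Big\}.
\end{gather*}

\begin{lem}\label{stop}
We have $\int m^*d\nu\le4\|a\|_1$ and $|a_\sg|\le m_\sg\nu_\sg$. Moreover
\[
\nu\Big(\bigcup_{\tau\in\cb_\eps(\sg)}C_\tau\Big)\le\eps\nu_\sg,\qquad \sum_{\tau\ge\sg,\ \tau\notin\cb_\eps(\sg)}\frac{a_\tau^2}{\nu_\tau}\le\eps^{-4}m_\sg^2\nu_\sg .
\]
\end{lem}
\begin{proof}
The first bound is Doob's $L^2$ inequality for $(Sa)^{1/2}$ and the filtration by cells. The second holds because $Sa\ge|a_\sg|/\nu_\sg$ on $C_\sg$. On the union in the third bound we have $(Sa)^{1/2}>\eps^{-1}m_\sg^{1/2}$, so Markov's inequality applies; if $m_\sg=0$ the union is empty. Finally, the sum of $a_\tau^2\nu_\tau^{-2}1_{C_\tau}$ over the words $\tau\ge\sg$ outside $\cb_\eps(\sg)$ is at most $\eps^{-4}m_\sg^2$ almost everywhere. Integrate this over $C_\sg$.
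\end{proof}

\begin{lem}\label{atoms}
$(i)$ Every $a\in\hardy$ is a sum of disjointly supported sequences $a^\sg$, with $a^\sg$ supported in $\{\tau\ge\sg\}$ and $\sum_\sg\nu_\sg^{1/2}\|a^\sg\|_2\le32\|a\|_1$.

\noindent$(ii)$ We have $\sum_\sg|a_\sg b_\sg|\le32\|a\|_1\|b\|_*$. Conversely, $\|b\|_*\le\sup\sum_\sg a_\sg b_\sg$, the supremum being over finitely supported $a$ with $\|a\|_1\le1$. Hence $\{b:\|b\|_*<\infty\}$ is the dual of $\hardy$.
\end{lem}
\begin{proof}
$(i)$ Select the empty word and, whenever $\sg$ is selected, select the minimal words of $\cb_{1/2}(\sg)$. These are longer than $\sg$. For selected $\sg$, the sets $\{\tau\ge\sg\}\setminus\cb_{1/2}(\sg)$ partition $\Sigma$; let $a^\sg$ be the corresponding restrictions of $a$. The sets $G_\sg=C_\sg\setminus\bigcup_{\tau\in\cb_{1/2}(\sg)}C_\tau$ are disjoint up to null sets, and $\nu(G_\sg)\ge\nu_\sg/2$. By Lemma \ref{stop}, $\nu_\sg^{1/2}\|a^\sg\|_2\le4m_\sg\nu_\sg\le8\int_{G_\sg}m^*d\nu$. Now sum over $\sg$.

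$(ii)$ By Cauchy--Schwarz, $\sum_\tau|a^\sg_\tau b_\tau|\le\nu_\sg^{1/2}\|a^\sg\|_2\|b\|_*$, and $(i)$ gives the first inequality. For the second, test with the sequence equal to $\nu_\tau b_\tau$ for $\tau\ge\sg$, $|\tau|\le n$, and to zero elsewhere.
\end{proof}

Define two positive operators on sequences by
\[
(\up a)_\sg=\sum_ia_{\sg i},\qquad (\dn a)_{\sg i}=a_\sg/5,\qquad(\dn a)_\emptyset=0,
\]
and put $\up_\infty=\sum_{j\ge0}(3/5)^j\up^j$ and $\dn_\infty=\sum_{j\ge0}\dn^j$.

\begin{lem}\label{ops}
The operator $\dn_\infty$ is bounded for $\|\cdot\|_2$. Both $\dn_\infty$ and $\up_\infty$ are bounded on $\hardy$.
\end{lem}
\begin{proof}
The vector $(\nu_{\sg i}/\nu_\sg)_i$ lies in the polygon $\{y\in[\frac1{15},\frac35]^3:\sum y_i=1\}$, whose vertices are the permutations of $(\frac1{15},\frac13,\frac35)$. By convexity, $\sum_i\nu_\sg/\nu_{\sg i}\le15+3+\frac53<20$. Therefore $\|\dn a\|_2^2\le\frac45\|a\|_2^2$, which proves the first statement. Since $\dn$ preserves the property of being supported in $\{\tau\ge\sg\}$, Lemma \ref{atoms} gives $\|\dn^ja\|_1\le32(4/5)^{j/2}\|a\|_1$.

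By Cauchy--Schwarz, $\|\up a\|_2\le\|a\|_2$. Let $a$ be supported in $\{\tau\ge\sg\}$. The part of $\up^ja$ supported in that set has $\hardy$-norm at most $\nu_\sg^{1/2}\|a\|_2$. The rest consists of at most $j$ entries, located at prefixes of $\sg$. Each is a sum of entries of $a$ over one level, so it is at most $\nu_\sg^{1/2}\|a\|_2$ in modulus. By \eqref{easy} and Lemma \ref{atoms}, $\|\up^ja\|_1\le32(j+1)\|a\|_1$ for every $a\in\hardy$. Both series therefore converge in norm.
\end{proof}

For $\om\in\ch_N$, \eqref{AB} gives $|\hat c|\le\up_\infty|\hat k|$ and $|\hat k|\le\up_\infty|\hat c|$ entrywise. Hence
\begin{equation}\label{ck}
\|\hat c(\om)\|_1\asymp\|\hat k(\om)\|_1,
\end{equation}
where both sides may be infinite.

\subsection{Estimating the periods of $f\,dg$}
For $f\in\cf$, let $H_\sg f$ be the harmonic function on $C_\sg$ which equals $f$ on $\partial C_\sg$. Put
\[
v_\sg(f)=r_\sg^{-1/2}(H_\sg f)\circ w_\sg\in\bv,\qquad \xi_\sg(f)^2=\sum_i|v_{\sg i}(f)-M_iv_\sg(f)|^2 .
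\]
The number $\xi_\sg(f)^2$ is the energy of the function equal to $H_{\sg i}f-H_\sg f$ on each $C_{\sg i}$. This function vanishes on $\partial C_\sg$, so it is orthogonal to $H_\sg f$. Thus $\sum_i|v_{\sg i}(f)|^2=|v_\sg(f)|^2+\xi_\sg(f)^2$, and
\begin{equation}\label{bessel}
|v_\emptyset(f)|^2+\sum_\sg\xi_\sg(f)^2=\ce[f].
\end{equation}
With $\wedge$ denoting the determinant in the basis $h_1,h_2$, we set
\begin{align*}
\Delta_\sg(f,g)&=v_\sg(f)\wedge v_\sg(g),\\
q_\sg(f,g)&=|v_\sg(f)|\,\xi_\sg(g)+\xi_\sg(f)\,|v_\sg(g)|+\xi_\sg(f)\,\xi_\sg(g).
\end{align*}

\begin{lem}\label{pointwise}
For $f,g\in\cf$ the following inequalities hold entrywise, where $1_\emptyset$ is the indicator of the empty word:
\[
(i)\quad|\Delta|\le\dn_\infty\big(|\Delta_\emptyset|1_\emptyset+5q\big),\qquad\qquad(ii)\quad|\hat c(f\,dg)|\lesssim\up_\infty\big(|\Delta|+q\big).
\]
\end{lem}
\begin{proof}
$(i)$ Since $\det M_i=1/5$ and $\|M_i\|\le1$, expanding the determinant gives $|\Delta_{\sg i}|\le\frac15|\Delta_\sg|+q_\sg$. That is, $|\Delta|\le\dn|\Delta|+5\dn q+|\Delta_\emptyset|1_\emptyset$. Iterate, and use $\dn_\infty\dn q\le\dn_\infty q$.

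$(ii)$ Consider the signed area
\[
[x,y,z]=\tfrac12\big((f(y)-f(x))(g(z)-g(x))-(f(z)-f(x))(g(y)-g(x))\big).
\]
We claim that
\begin{equation}\label{area}
|[x,y,z]|\lesssim r_\tau(|\Delta_\tau|+q_\tau),\qquad x,y,z\in V_{|\tau|+1}\cap C_\tau .
\end{equation}
On these six points, the increments of $H_\tau f$ are at most $r_\tau^{1/2}|v_\tau(f)|$, and $|f-H_\tau f|\lesssim r_\tau^{1/2}\xi_\tau(f)$. The same holds for $g$. So replacing $f,g$ with $H_\tau f,H_\tau g$ changes the area by $O(r_\tau q_\tau)$. The area for the harmonic pair is $r_\tau$ times an antisymmetric bilinear form in $v_\tau(f),v_\tau(g)$, which depends only on the positions of $x,y,z$ in the cell. Such a form is a multiple of the determinant. This proves \eqref{area}.

For $n>|\sg|$, let $J_n$ be the sum of $\frac12(f(e_+)+f(e_-))(g(e_+)-g(e_-))$ over the edges $e\in E_n$ of $\ell_\sg$. It differs from the sum in (F1) by at most $(3/5)^n\ce[f]^{1/2}\ce[g]^{1/2}$, so $J_n\to c_\sg(f\,dg)$. The first sum $J_{|\sg|+1}$ is the signed area for the three vertices of $\ell_\sg$. The difference $J_{n+1}-J_n$ is the sum of the areas $[e_-,e_0,e_+]$ over the edges $e\in E_n$ of $\ell_\sg$, where $e_0$ is the midpoint of $e$. Each of these edges is a side of an $n$-cell contained in $C_\sg$. By \eqref{area}, $|c_\sg|\lesssim\sum_{\tau\ge\sg}r_\tau(|\Delta_\tau|+q_\tau)$, which is $(ii)$.
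\end{proof}

\begin{lem}\label{maximal}
The function $\cm f(x)=\sup_{\sg:\,x\in C_\sg}\nu_\sg^{-1/2}|v_\sg(f)|$ satisfies $\int(\cm f)^2d\nu\lesssim\ce[f]$.
\end{lem}
\begin{proof}
We have $\nu_\sg=\sum_j|v_\sg(h_j)|^2$. Since $h_j$ is harmonic, $\langle v_\sg(h_j),v_\sg(f)\rangle=\mu(h_j,f)(C_\sg)$. The identity $|v|^2|v'|^2=\langle v,v'\rangle^2+(v\wedge v')^2$ therefore gives
\[
\frac{|v_\sg(f)|^2}{\nu_\sg}=\sum_{j=1}^2\Big(\frac{\mu(h_j,f)(C_\sg)}{\nu_\sg}\Big)^2+\sum_{j=1}^2\frac{\Delta_\sg(h_j,f)^2}{\nu_\sg^2}.
\]
The ratios in the first sum define $\nu$-martingales. Their squared $L^2$ norms are at most $\ce[f]$, because $\mu(h_j,f)(C_\sg)^2\le\nu_\sg\mu_f(C_\sg)$. Doob's inequality bounds their contribution.

The second sum is at most $\sum_j(S\Delta(h_j,f))^2$ on $C_\sg$. Since $\xi(h_j)=0$, we have $q_\sg(h_j,f)\le\nu_\sg^{1/2}\xi_\sg(f)$. Lemmas \ref{pointwise}$(i)$ and \ref{ops}, together with \eqref{bessel}, give $\|\Delta(h_j,f)\|_2^2\lesssim\ce[f]$.
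\end{proof}

\begin{prop}\label{upper}
For all $f,g\in\cf$, $\ \|\hat k(f\,dg)\|_1\asymp\|\hat c(f\,dg)\|_1\lesssim\ce[f]^{1/2}\ce[g]^{1/2}$.
\end{prop}
\begin{proof}
By \eqref{ck} and Lemmas \ref{ops} and \ref{pointwise}, it is enough to bound $|\Delta_\emptyset|$ and $\|q\|_1$. The bounds for $\Delta_\emptyset$ and for the term $\xi(f)\xi(g)$ of $q$ follow from \eqref{easy} and \eqref{bessel}. For the term $|v(f)|\xi(g)$ we have
\[
S\big(|v(f)|\xi(g)\big)(x)\le\cm f(x)\Big(\sum_{\sg:\,x\in C_\sg}\xi_\sg(g)^2/\nu_\sg\Big)^{1/2}.
\]
The last factor has $L^2(\nu)$ norm at most $\ce[g]^{1/2}$. Apply Cauchy--Schwarz and Lemma \ref{maximal}. The remaining term is symmetric.
\end{proof}

\subsection{Prescribing the periods of $g\,df$}
If $t=\Phi(h)$ and $g=\Phi'(h)$, then $g\,dh=dt$. Our first lemma uses this observation to match arbitrary boundary values of $g$ and $t$.

\begin{lem}\label{interp}
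Let $h$ be harmonic on $C_\sg$, with oscillation $\delta>0$. Let $\alpha,\theta$ be functions on $\partial C_\sg$, and put $R=\max|\alpha|+\delta^{-1}\max|\theta|$. There are finite energy functions $g,t$ on $C_\sg$, with boundary values $\alpha,\theta$, such that $g\,dh=dt$ on $C_\sg$. On each $C_{\sg j}$ we have $g=\phi_j(h)$, where $\phi_j$ is smooth and
\[
\|\phi_j'\|_\infty\lesssim R/\delta,\qquad\|\phi_j''\|_\infty\lesssim R/\delta^2 .
\]
\end{lem}
\begin{proof}
Rescale, relabel the corners and make an affine change of $h$. We may then assume that $C_\sg=K$ and that $h(p_0)=0$, $h(p_1)=s$, $h(p_2)=1$, with $0\le s\le1/2$. Fix a smooth function $\chi$, equal to $1$ near $0$ and supported in $(-\frac1{20},\frac1{20})$. Put
\[
\Psi_j(y)=\big(\theta(p_j)+\alpha(p_j)(y-h(p_j))\big)\,\chi(y-h(p_j)).
\]
If $s\ge1/4$, the three boundary values of $h$ are at least $1/4$ apart. Take $t=\sum_j\Psi_j(h)$ and $g=\sum_j\Psi_j'(h)$.

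If $s<1/4$, the values of $h$ at the junction points are $(1+2s)/5$, $(2+s)/5$ and $(2+2s)/5$. They lie in $[s+\frac1{20},\frac12]$, where all the $\Psi_j$ and their derivatives vanish. Take $t=\Psi_j(h)$ and $g=\Psi'_j(h)$ on $C_j$. These functions vanish at the junction points, so they glue.

In both cases the boundary values and the estimates are clear, and $g\,dh=dt$ by the chain rule.
\end{proof}

\begin{lem}\label{linear}
Let $h\in\cf$ be harmonic and non-constant on $C_\sg$, and let $k$ be finitely supported in $\{\tau\ge\sg\}$. There is $g\in\cf_\sg$ such that
\[
g\,dh\equiv\sum_\tau k_\tau\,dz_\tau,\qquad\ce[g]\lesssim\sum_\tau\frac{\hat k_\tau^2}{\mu_h(C_\tau)} .
\]
\end{lem}
\begin{proof}
For $\tau\ge\sg$ write $\mu_\tau=\mu_h(C_\tau)$ and $\delta_\tau=\osc_{C_\tau}(h)$. By \eqref{harm},
\[
\delta_\tau^2\asymp r_\tau\mu_\tau,\qquad\delta_{\tau i}\asymp\delta_\tau,\qquad\delta_\rho\lesssim(3/5)^{|\rho|-|\tau|}\delta_\tau\quad(\rho\ge\tau).
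\]
Apply Lemma \ref{interp} on each $C_{\tau i}$, with $\alpha=0$ and $\theta=z^i_\tau$. The resulting functions $g$ glue to some $g_\tau\in\cf_\tau$. On $C_{\tau i}$, the form $g_\tau\,dh-dz_\tau$ has a potential which vanishes on $\partial C_{\tau i}$. These potentials glue as well, so $g_\tau\,dh\equiv dz_\tau$. On each $C_{\tau ij}$ we have $g_\tau=\phi(h)$, with $|\phi'|\lesssim\delta_\tau^{-2}$ and $|\phi''|\lesssim\delta_\tau^{-3}$. In particular $\mu_{g_\tau}\lesssim\delta_\tau^{-4}\mu_h$.

If $\tau$ and $\rho$ are not comparable, then $\ce(g_\tau,g_\rho)=0$. If $\rho\ge\tau$ and $n=|\rho|-|\tau|$, we claim that
\begin{equation}\label{ortho}
|\ce(g_\tau,g_\rho)|\lesssim(3/5)^n\,\delta_\tau^{-2}\,\delta_\rho^{-2}\,\mu_\rho .
\end{equation}
For $n\le1$ this is Cauchy--Schwarz on $C_\rho$. For $n\ge2$, the cell $C_\rho$ lies in some $C_{\tau ij}$. Also $\mu(h,g_\rho)(C_\rho)=0$, because $h$ is harmonic on $C_\rho$ and $g_\rho\in\cf_\rho$. So for a point $x\in C_\rho$,
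\[
|\ce(g_\tau,g_\rho)|=\Big|\int_{C_\rho}\big(\phi'(h)-\phi'(h(x))\big)\,d\mu(h,g_\rho)\Big|\lesssim\delta_\tau^{-3}\delta_\rho\cdot\delta_\rho^{-2}\mu_\rho,
\]
and \eqref{ortho} follows.

Put $g=\sum k_\tau g_\tau$ and $y_\tau=|\hat k_\tau|\mu_\tau^{-1/2}$. By \eqref{ortho},
\[
|k_\tau k_\rho\,\ce(g_\tau,g_\rho)|\lesssim(3/5)^n(\mu_\rho/\mu_\tau)^{1/2}y_\tau y_\rho\le(3/5)^n\big(y_\tau^2\mu_\rho/\mu_\tau+y_\rho^2\big).
\]
For fixed $n$, the last bracket sums over the pairs $(\tau,\rho)$ to at most $2\sum y_\tau^2$. Summing over $n$ gives the estimate.
\end{proof}

We now come to the nonlinear construction. For $F=(f,g)\in\cf^2$ write $\mu_F=\mu_f+\mu_g$.

\begin{lem}\label{induction}
There are absolute constants $L_1,L_2$ with the following property. Let $k$ be finitely supported, and let $m^*$ be associated with $a=\hat k$ as in Lemma \ref{stop}. Let $F=(f,g)\in\cf^2$ be such that $g\,df$ is exact on $C_\sg$. Then there is $\wt F=(\tilde f,\tilde g)\in F+\cf_\sg^2$ such that
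\[
\tilde g\,d\tilde f\equiv g\,df+\sum_{\tau\ge\sg}k_\tau\,dz_\tau,\qquad
\mu_{\wt F}(C_\sg)\le L_1\,\mu_F(C_\sg)+L_2\int_{C_\sg}m^*d\nu .
\]
\end{lem}
\begin{proof}
Let $n_0$ be the maximal length of a word in the support of $k$. We use downward induction on $|\sg|$. If $k$ vanishes on $\{\tau\ge\sg\}$, in particular if $|\sg|>n_0$, we take $\wt F=F$. Otherwise $m_\sg>0$, and we put
\[
\Theta=\mu_F(C_\sg)+\Lambda m_\sg\nu_\sg,\qquad\delta=(r_\sg\Theta)^{1/2}.
\]
Here $\Lambda\ge1$ is an absolute constant, to be fixed in the second step.

\smallskip\noindent{\bf First step: a new pair on $C_\sg$.}
Adding the same constant to $g$ and $\tilde g$ affects neither the hypothesis nor the conclusion. So we may assume that $g$, and the potential $t$ of $g\,df$ on $C_\sg$, vanish at a vertex of $C_\sg$. By \eqref{morrey}, $|g|\lesssim\delta$ on $C_\sg$. Hence $\mu_t(C_\sg)\lesssim\delta^2\Theta$, and $|t|\lesssim\delta^2$ on $C_\sg$. By Lemma \ref{stop}, $|k_\sg|\le r_\sg m_\sg\nu_\sg\le\delta^2$.

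Let $f'\in f+\cf_\sg$ be harmonic on each $C_{\sg i}$ and equal to $\delta+\max_{\partial C_\sg}f$ at the three vertices of $\ell_\sg$. By \eqref{morrey}, its oscillation on each $C_{\sg i}$ lies in $[\delta,2\delta]$. By \eqref{harm},
\begin{equation}\label{boost}
\mu_{f'}(C_{\sg i})\ge\Theta,\qquad\mu_{f'}(C_\sg)\le40\,\Theta .
\end{equation}
Apply Lemma \ref{interp} on each $C_{\sg i}$, with $h=f'$, $\alpha=g$ and $\theta=t+k_\sg z^i_\sg$. Then $R\lesssim\delta$. The resulting functions glue to some $g_0\in g+\cf_\sg$. The form $g_0\,df'-g\,df-k_\sg dz_\sg$ vanishes outside $C_\sg$, and on each $C_{\sg i}$ it has a potential with zero boundary values. Therefore
\begin{equation}\label{g0}
g_0\,df'\equiv g\,df+k_\sg\,dz_\sg,\qquad\mu_{g_0}\lesssim\mu_{f'}\ \text{ on }C_\sg .
\end{equation}

\smallskip\noindent{\bf Second step: stopping.}
Let $0<\eps\le1/2$ and $0<\eta<1$. Let $Z_1$ be the union of the cells $C_\tau$ with $\tau\in\cb_\eta(\sg)$. Let $Z_2$ be the union of the cells $C_\rho$ with $\rho>\sg$ and
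\begin{equation}\label{weak}
\mu_{f'}(C_\rho)<\eta\,\Theta\,\nu_\rho/\nu_\sg .
\end{equation}
Put $Z=Z_1\cup Z_2$. Let $\cb$ be the set of words $\tau>\sg$ which belong to $\cb_\eta(\sg)$ or have a prefix $\rho>\sg$ satisfying \eqref{weak}. Put $T=\{\tau>\sg\}\setminus\cb$.

Lemma \ref{stop} gives $\nu(Z_1)\le\eta\nu_\sg\le15\eta\,\nu_{\sg i}$. Summing \eqref{weak} over maximal cells gives $\mu_{f'}(Z_2)\le\eta\Theta\le\eta\,\mu_{f'}(C_{\sg i})$. Apply Lemma \ref{uniform} of the Appendix to $Z_1\cap C_{\sg i}$ and to $Z_2\cap C_{\sg i}$, and use \eqref{boost}. We find that, for $\eta$ small enough in terms of $\eps$ alone,
\begin{equation}\label{small}
\nu(Z)\le\eps\nu_\sg,\qquad\mu_{f'}(Z)\le\eps\Theta .
\end{equation}
Next apply Lemma \ref{linear} on each $C_{\sg i}$, with $h=f'$, to the restriction of $k$ to $T$. This gives $g_1\in\cf_\sg$ with $g_1\,df'\equiv\sum_{\tau\in T}k_\tau dz_\tau$. Since \eqref{weak} fails on $T$, Lemma \ref{stop} yields
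\[
\ce[g_1]\lesssim\sum_{\tau\in T}\frac{\hat k_\tau^2}{\mu_{f'}(C_\tau)}\le\frac{\nu_\sg}{\eta\Theta}\,\eta^{-4}m_\sg^2\nu_\sg\le\frac{\Theta}{\eta^5\Lambda^2}.
\]
So $\ce[g_1]\le\eps\Theta$ for $\Lambda$ large enough in terms of $\eps$ and $\eta$.

Put $g'=g_0+g_1$ and $F'=(f',g')$. Then
\begin{equation}\label{partial}
g'\,df'\equiv g\,df+\sum_{\tau\in T\cup\{\sg\}}k_\tau\,dz_\tau .
\end{equation}
By \eqref{g0}, $\mu_{F'}\lesssim\mu_{f'}+\mu_{g_1}$ on $C_\sg$. By \eqref{boost} and \eqref{small}, there is an absolute constant $L_0\ge1$, independent of $\eps,\eta,\Lambda$, such that
\[
\mu_{F'}(C_\sg)\le L_0\Theta,\qquad\mu_{F'}(Z)\le L_0\eps\Theta .
\]
We now fix $\eps=1/(2L_0)$, then $\eta$, then $\Lambda$. We set $L_1=2L_0$ and $L_2=2L_1\Lambda$.

\smallskip\noindent{\bf Conclusion.}
Let $\tau_1,\dots,\tau_l$ be the minimal words of $\cb$ of length at most $n_0$. They are pairwise incomparable and longer than $\sg$, and their cells lie in $Z$. No word of $T\cup\{\sg\}$ has a prefix $\tau_j$. So, by \eqref{partial}, the form $g'\,df'$ is exact on each $C_{\tau_j}$.

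Modify $F'$ in each of these cells by the induction hypothesis, and call the result $\wt F$. The modifications do not interact. Every $\tau>\sg$ with $k_\tau\ne0$ either belongs to $T$ or has exactly one prefix $\tau_j$. Hence $\tilde g\,d\tilde f$ is in the required class. Moreover
\begin{align*}
\mu_{\wt F}(C_\sg)&\le\mu_{F'}(C_\sg)+L_1\mu_{F'}(Z)+L_2\int_Zm^*d\nu\le L_1\Theta+L_2\int_Zm^*d\nu\\
&=L_1\mu_F(C_\sg)+L_2\Big(\frac12m_\sg\nu_\sg+\int_Zm^*d\nu\Big).
\end{align*}
Finally $\frac12m_\sg\nu_\sg\le\int_{C_\sg\setminus Z}m^*d\nu$, because $m^*\ge m_\sg$ on $C_\sg$ and $\nu(Z)\le\nu_\sg/2$. This closes the induction.
\end{proof}

\begin{prop}\label{lower}
For every $a\in\hardy$ there are $f,g\in\cf$, vanishing on $V_0$, such that $\hat k(g\,df)=a$ and $\ce[f]+\ce[g]\lesssim\|a\|_1$.
\end{prop}
\begin{proof}
Let $a^{(n)}$ be the restriction of $a$ to words of length at most $n$. Apply Lemma \ref{induction} with $\sg=\emptyset$ and $F=0$. We obtain $f_n,g_n\in\cf_\emptyset$ with $\hat k(g_n\,df_n)=a^{(n)}$ and, by Lemma \ref{stop}, $\ce[f_n]+\ce[g_n]\le4L_2\|a\|_1$. By \eqref{morrey} and the Arzel\`a--Ascoli theorem, along a subsequence $f_n\to f$ and $g_n\to g$ uniformly, and weakly in $\cf_\emptyset$. The limits satisfy the same energy bound. Now $(g_n-g)\,df_n\to0$ in norm and $g\,df_n\to g\,df$ weakly in $\ch$. Each $k_\sg$ is a continuous linear functional on $\ch$, so $\hat k(g\,df)=a$.
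\end{proof}

\subsection{Normal form and de Rham theorem}
For $\om\in\ch$, let $\|\om\|_\pi\in[0,\infty]$ be the infimum of $\sum_j\ce[f_j]^{1/2}\ce[g_j]^{1/2}$ over all representations $\om=du+\sum_jf_j\,dg_j$ by a finite sum, or by a series converging in $\ch$.

\begin{thm}[Normal form]\label{main}
For $\om\in\ch$ the following are equivalent:
\begin{itemize}
\item[$(i)$] $\om$ is smooth;
\item[$(ii)$] $\|\om\|_\pi<\infty$;
\item[$(iii)$] $\hat k(\om)\in\hardy$;
\item[$(iv)$] $\om=du+f\,dg$ for some $u,f,g\in\cf$.
\end{itemize}
In this case, taking the infimum over the representations in $(iv)$,
\[
\|\om\|_\pi\asymp\|\hat k(\om)\|_1\asymp\|\hat c(\om)\|_1\asymp\inf\ce[f]^{1/2}\ce[g]^{1/2}.
\]
\end{thm}
\begin{proof}
The implications $(iv)\Rightarrow(i)\Rightarrow(ii)$ are trivial. Proposition \ref{upper}, the continuity of each $k_\sg$ and the completeness of $\hardy$ give $\|\hat k(\om)\|_1\lesssim\|\om\|_\pi$. Thus $(ii)\Rightarrow(iii)$. If $(iii)$ holds, Proposition \ref{lower} provides $f,g$ with $k(f\,dg)=k(\om)$ and $\ce[f]^{1/2}\ce[g]^{1/2}\lesssim\|\hat k(\om)\|_1$. By (F2), $\om-f\,dg$ is exact, which is $(iv)$. These two estimates and \eqref{ck} prove the last statement.
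\end{proof}

\begin{thm}[de Rham theorem for smooth forms]\label{deRham}
A sequence $c\in\br^\Sigma$ is the sequence of periods of a smooth form if and only if $\hat c\in\hardy$. The map $\om\mapsto\hat c(\om)$ is an isomorphism of $(\forms/d\cf,\|\cdot\|_\pi)$ onto $\hardy$. In particular $\forms/d\cf$ is a Banach space.
\end{thm}
\begin{proof}
Let $\hat c\in\hardy$. Then $N(c)<\infty$ by \eqref{easy}, so $c$ is the sequence of periods of some $\om\in\ch_N$, by (F3). By \eqref{ck} and Theorem \ref{main}, $\om$ is smooth. The remaining statements follow from the equivalence of norms in Theorem \ref{main}.
\end{proof}

\begin{rem}
Let $c_\sg=r_\sg\nu_\sg b_{|\sg|}$ for a sequence $(b_n)_{n\ge0}$. Then $N(c)=2\|b\|_{\ell^\infty}$ and $\|\hat c\|_1=2\|b\|_{\ell^2}$. So these periods occur in $\ch_N$ exactly when $b$ is bounded, and in $\forms$ exactly when $b$ is square summable.
\end{rem}

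The forms $dz_\sg$ are smooth and harmonic. The next result therefore shows that the term $du$ in Theorem \ref{main}$(iv)$ is needed.

\begin{prop}
If $f,g\in\cf$ and $f\,dg$ is harmonic, then $f\,dg=0$.
\end{prop}
\begin{proof}
Let $\psi_\eps(y)=y/\sqrt{y^2+\eps^2}$. Then
\[
0=Q\big(f\,dg,\,d(g\,\psi_\eps(f))\big)=\int f\psi_\eps(f)\,d\mu_g+\int gf\psi_\eps'(f)\,d\mu(f,g).
\]
As $\eps\to0$, the functions $y\psi_\eps'(y)$ are bounded by $1$ and tend to $0$ pointwise. Hence $\int|f|\,d\mu_g=0$, and the squared norm $\int f^2d\mu_g$ of $f\,dg$ vanishes.
\end{proof}

\section{Integrals and potentials of smooth 1-forms}

\subsection{Integrating along continuous paths}
For a continuous path $\gamma:[0,1]\to K$, put
\[
\beta_\sg(\gamma)=r_\sg\int_\gamma dz_\sg,\qquad\|\gamma\|_*=\|\beta(\gamma)\|_* .
\]
Condition \eqref{carl} says that $\|\gamma\|_*<\infty$, and \eqref{easy} gives $\|\gamma\|_*\le\lambda(\gamma)$. Each $\beta_\sg$ is continuous under uniform convergence of paths, since $dz_\sg$ has continuous local potentials.

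The series in \eqref{integral} is $\sum_\sg\hat k_\sg\beta_\sg(\gamma)$. If $\|\gamma\|_*<\infty$, it converges absolutely for every smooth form, by Lemma \ref{atoms} and Theorem \ref{main}. We then take \eqref{integral} as the definition of the integral. It extends the integral of $n$-exact forms, and satisfies
\begin{equation}\label{bound}
\Big|\int_\gamma\om\Big|\le\osc_K(u)+32\,\|\hat k(\om)\|_1\|\gamma\|_* .
\end{equation}

\begin{lem}\label{polygon}
If $\|\gamma\|_*<\infty$, there are elementary paths $\gamma_n$, converging uniformly to $\gamma$, with $\|\gamma_n\|_*\lesssim1+\|\gamma\|_*$.
\end{lem}
\begin{proof}
We may assume that $\gamma$ is not constant, so that it meets $V_n$ for all large $n$. Fix such an $n\ge1$, and mark two sides of each $n$-cell. Let $t_1$ be the first time at which $\gamma$ is in $V_n$. Let $t_{j+1}$ be the first time after $t_j$ at which it is in $V_n\setminus\{\gamma(t_j)\}$. By uniform continuity this process stops, at some $t_l$. The points $\gamma(t_j)$ and $\gamma(t_{j+1})$ lie in a common $n$-cell. On $[t_j,t_{j+1}]$, let $\gamma_n$ join them along the marked sides of that cell. Let $\gamma_n$ be constant on $[0,t_1]$ and on $[t_l,1]$.

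On $[t_j,t_{j+1}]$ both paths stay in the union of the one or two $n$-cells containing $\gamma(t_j)$. The same holds on $[0,t_1]$ with $j=1$, and on $[t_l,1]$ with $j=l$. Hence $\gamma_n\to\gamma$ uniformly. An $n$-exact form $\om$ has a potential on each of these unions, so only the two end intervals contribute to $\int_{\gamma_n}\om-\int_\gamma\om$. If the potentials of $\om$ have oscillation at most $1$ on each $n$-cell, then
\begin{equation}\label{four}
\Big|\int_{\gamma_n}\om-\int_\gamma\om\Big|\le4 .
\end{equation}
In particular $|\beta_\tau(\gamma_n)|\le|\beta_\tau(\gamma)|+4r_\tau$ for $|\tau|<n$.

To treat $|\tau|\ge n$, let $e$ be a marked side of an $n$-cell $C_\rho$. Let $x$ be the endpoint of $e$ which is not on the other marked side. Let $\om_x$ be the $n$-exact form which vanishes outside $C_\rho$, and whose potential on $C_\rho$ is harmonic, equal to $1$ at $x$ and to $0$ at the other two vertices. Then $\int_{\gamma_n}\om_x$ is, up to sign, the net number $J_e$ of times that $\gamma_n$ traverses $e$.

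Only lacunas $\ell_\sg$ with $|\sg|<n$ which contain one of the two sides of $C_\rho$ at $x$ can carry a period of $\om_x$. Thus $\sum_\sg|c_\sg(\om_x)|\le2$, and $\|\hat k(\om_x)\|_1\lesssim r_\rho^{-1}$ by \eqref{easy} and \eqref{ck}. The exact part of $\om_x$ has energy at most $Q(\om_x,\om_x)=2r_\rho^{-1}$. So \eqref{morrey}, \eqref{bound} and \eqref{four} give $|J_e|\lesssim r_\rho^{-1}(1+\|\gamma\|_*)$.

For $\tau\ge\rho$, the form $dz_\tau$ has integral $0$ or $\pm\frac13$ along each side of $C_\rho$, and integral $0$ along the other edges of $E_n$. Therefore
\[
|\beta_\tau(\gamma_n)|\lesssim(3/5)^{|\tau|-n}(1+\|\gamma\|_*),\qquad|\tau|\ge n .
\]
The two estimates on $\beta(\gamma_n)$ and \eqref{easy} complete the proof.
\end{proof}

\begin{thm}\label{paths}
For a continuous path $\gamma$ in $K$ the following are equivalent:
\begin{itemize}
\item[$(i)$] $\|\gamma\|_*<\infty$;
\item[$(ii)$] the series in \eqref{integral}, summed by increasing length of words, converges for every form $f\,dg$ with $f,g\in\cf$;
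\item[$(iii)$] $\gamma$ is the uniform limit of elementary paths $\gamma_n$ such that $\sup_n|\int_{\gamma_n}f\,dg|<\infty$ for all $f,g\in\cf$.
\end{itemize}
In this case $\int_{\gamma_n}\om\to\int_\gamma\om$ for every smooth $\om$ and every sequence $\gamma_n$ as in $(iii)$.
\end{thm}
\begin{proof}
We have already seen that $(i)\Rightarrow(ii)$. Lemma \ref{polygon} and \eqref{bound} give $(i)\Rightarrow(iii)$.

For the converses, recall that every $a\in\hardy$ equals $\hat k(f\,dg)$ for some $f,g$. Under $(ii)$, the functionals $a\mapsto\sum_{|\sg|\le n}a_\sg\beta_\sg(\gamma)$ are thus pointwise bounded on $\hardy$. By the Banach--Steinhaus theorem they are uniformly bounded, and Lemma \ref{atoms}$(ii)$ gives $(i)$.

Under $(iii)$, the same argument applies to the continuous functionals $a\mapsto\sum_\sg a_\sg\beta_\sg(\gamma_n)$, and gives $\sup_n\|\gamma_n\|_*<\infty$. Since $\beta_\sg(\gamma_n)\to\beta_\sg(\gamma)$ for each $\sg$, Fatou's lemma gives $(i)$. These functionals are uniformly bounded and converge on the dense set of finitely supported sequences. Hence they converge on all of $\hardy$, which proves the last statement.
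\end{proof}

\subsection{Potentials and de Rham duality}
Let $p:\wt L\to K$ be the uniform universal abelian covering of \cite[Section 3]{CGIS}. Its deck group is $\check H_1(K,\bz)=\bz^\Sigma$. The coordinates $W_\sg$ of the class of a loop are its winding numbers around the lacunas. Each $dz_\sg$ has a potential $z_\sg$ on $\wt L$, and
\begin{equation}\label{deck}
z_\sg(Wx)-z_\sg(x)=\sum_{\tau\le\sg}B_{\sg\tau}W_\tau,\qquad W\in\bz^\Sigma .
\end{equation}
We write $rW=(r_\sg W_\sg)_\sg$, and define the possibly infinite distance
\[
d_*(x,y)=\big\|\big(r_\sg(z_\sg(x)-z_\sg(y))\big)_\sg\big\|_* .
\]
By \eqref{easy}, it is at most the distance $d_N$ used in \cite{CGIS}. The endpoints of a lifting of a path $\gamma$ are at distance $\|\gamma\|_*$. Fix $x_0\in\wt L$, and let $\wt L_*=\{x:d_*(x,x_0)<\infty\}$.

\begin{thm}[Potentials and duality]\label{duality}
$(i)$ The series in
\[
U_\om(x)=u(p(x))+\sum_\sg k_\sg\big(z_\sg(x)-z_\sg(x_0)\big)
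\]
converges for every smooth $\om=du+\sum k_\sg dz_\sg$ if and only if $x\in\wt L_*$. Its sum is $d_*$-Lipschitz on $\wt L_*$. If a lifting of $\gamma$ goes from $x\in\wt L_*$ to $y\in\wt L_*$, then $\int_\gamma\om=U_\om(y)-U_\om(x)$.

\noindent$(ii)$ The pairing $\langle W,\om\rangle=\sum_\sg W_\sg c_\sg(\om)$ identifies the dual of the Banach space $\forms/d\cf$ with $\{W\in\br^\Sigma:\|rW\|_*<\infty\}$.

\noindent$(iii)$ For $W\in\bz^\Sigma$ we have $d_*(Wx,x)\asymp\|rW\|_*$. If this is finite, then $W$ preserves $\wt L_*$ and $U_\om(Wx)=U_\om(x)+\langle W,\om\rangle$ there. In particular, a loop $\gamma$ with winding numbers $W$ has $\|\gamma\|_*\asymp\|rW\|_*$, and when this is finite
\[
\int_\gamma\om=\sum_\sg W_\sg\int_{\ell_\sg}\om,\qquad\om\in\forms .
\]
\end{thm}
\begin{proof}
$(i)$ Absolute convergence on $\wt L_*$ and the Lipschitz bound follow from Lemma \ref{atoms}$(ii)$. The converse is proved as $(ii)\Rightarrow(i)$ in Theorem \ref{paths}. The last formula is \eqref{integral}.

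$(ii)$ We have $\langle W,\om\rangle=\sum_\sg(rW)_\sg\hat c_\sg$. Apply Theorem \ref{deRham} and Lemma \ref{atoms}$(ii)$.

$(iii)$ By \eqref{AB}, $k$ is finitely supported if and only if $c$ is. In that case \eqref{AB} and \eqref{deck} give
\[
\sum_\sg k_\sg\big(z_\sg(Wx)-z_\sg(x)\big)=\sum_\tau W_\tau c_\tau .
\]
Take the supremum over such $k$ with $\|\hat k\|_1\le1$. By \eqref{ck} and Lemma \ref{atoms}$(ii)$, we get $d_*(Wx,x)\asymp\|rW\|_*$. If this is finite, both sides of the identity are continuous in $\hat k\in\hardy$, so it extends to all smooth forms. The statement on loops follows by lifting $\gamma$.
\end{proof}

\begin{rem}
Let $0^j$ be the word made of $j$ zeros, and let $b>1$. Consider the loop $\gamma$ at $p_0$ which, for $j=0,1,2,\dots$ in turn, goes to $\ell_{0^j}$ along a side of $K$, runs $\lfloor b^j\rfloor$ times around it, and returns.

For $b=5/3$ we have $\|rW\|_*^2\le5/2$, because $\nu_{0^{j+1}}\le\frac35\nu_{0^j}$. So all smooth forms can be integrated along $\gamma$. On the other hand $\int_\gamma dz_{0^j}=\lfloor b^j\rfloor-\frac13\lfloor b^{j-1}\rfloor$ for $j\ge1$, so $\gamma$ has infinite effective length.

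For $5/3<b<2$ the loop is rectifiable in the plane, but $\|rW\|_*=\infty$. By Theorem \ref{paths}, some form $f\,dg$ cannot be integrated along it.
\end{rem}

\appendix
\section{Harmonic energy measures are uniformly equivalent}

By a theorem of Hino \cite{Hi}, the energy measures of any two non-constant harmonic functions on $K$ are mutually absolutely continuous; see also \cite[Theorem 1.2]{Ts}. We need a uniform version.

\begin{lem}\label{uniform}
For every $\eps>0$ there is $\eta>0$ with the following property. Let $h$ be harmonic and non-constant on a cell $C$, and let $X\subset C$ be a Borel set. If one of the ratios $\mu_h(X)/\mu_h(C)$ and $\nu(X)/\nu(C)$ is at most $\eta$, then both are at most $\eps$.
\end{lem}
\begin{proof}
The ratio for $\nu$ is a weighted average of the ratios for $h_1$ and $h_2$, which are non-constant on $C$. So it suffices to compare the ratios of two non-constant harmonic functions. By scaling, we may assume that $C=K$ and that both functions have energy $1$.

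If the statement failed, there would be unit vectors $f_n,g_n\in\bv$ and Borel sets $X_n$ with $\mu_{f_n}(X_n)\to0$ and $\mu_{g_n}(X_n)>\eps$. We may assume that $f_n$ converges to a unit vector $f\in\bv$. Then
\[
\mu_f(X_n)^{1/2}\le\mu_{f_n}(X_n)^{1/2}+|f-f_n|\to0 .
\]
By Hino's theorem $\nu$ is absolutely continuous with respect to $\mu_f$, so $\nu(X_n)\to0$. This is impossible, because $\mu_{g_n}\le\nu$.
\end{proof}

\end{document}
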